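# Lozenge tilings with a prescribed limit shape: a short proof of the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laslier proved that every limit shape of lozenge tilings without frozen points is realised by a sequence of domains whose height fluctuations converge to a Gaussian free field. We give a short proof. We choose the domain at random and tile it twice. This model is governed by an antisymmetric matrix plus a nonnegative boundary term, whose inverse is controlled by one elementary energy estimate. Only one- and two-point functions are computed.

## 1. The result

Use linear coordinates in which the triangular lattice has vertex set $\delta\mathbb Z^2$. Let $e_1,e_2$ be the standard basis and put $e_0=0$. The white triangle $\circ_x$ has corners $x,\ x-\delta e_1,\ x-\delta e_2$. The black triangle $\bullet_x$ is the other half of the same square. The neighbours of $\circ_x$ are $\bullet_{x+\delta e_j}$, $j=0,1,2$, and the triangles are the vertices of the hexagonal lattice.

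In a tiling, let $n_j(x)$ be the indicator of the lozenge $\circ_x\cup\bullet_{x+\delta e_j}$. Along a side with the white triangle on its left, the height function $h$ changes by $2/3$ if a lozenge covers that side, and by $-1/3$ otherwise. Thus
$$h(x)-h(x-\delta e_2)=n_1(x)-\tfrac13,\qquad h(x)-h(x-\delta e_1)=\tfrac13-n_2(x).\tag{1}$$
The additive constant is fixed on the boundary.

For a Lipschitz function $\mathfrak h$, the lozenge densities and the surface tension are
$$p_1=\tfrac13+\partial_2\mathfrak h,\quad p_2=\tfrac13-\partial_1\mathfrak h,\quad p_0=1-p_1-p_2,\qquad \Sigma(\nabla\mathfrak h)=\sum_{j=0}^2\int_0^{p_j}\log(2\sin\pi t)\,dt .$$
Let $U$ be a bounded simply connected open set. Let $\mathfrak h$ be a *limit shape*, that is, a minimiser of $\int_U\Sigma(\nabla\mathfrak h)$ for its boundary values [CKP]. Assume that it has *no frozen points*: the $p_j$ are locally bounded away from $0$ in $U$. They may tend to $0$ at $\partial U$. By interior elliptic regularity, $\mathfrak h$ is smooth in $U$.

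**Theorem.** There are a diffeomorphism $\phi:U\to\mathbb D$ and deterministic, simply connected, tileable lattice domains $U(\delta)\subset U$ such that the height function $h$ of a uniform tiling of $U(\delta)$ satisfies the following as $\delta\to0$.

1. $U(\delta)$ eventually contains each compact subset of $U$. In particular $U(\delta)\to U$ in the Hausdorff sense.
2. $\sup_{U(\delta)}|\delta h-\mathfrak h|\to0$ in probability.
3. For every $\gamma>1$, $h-\mathbb Eh$ converges in law in $H^{-\gamma}(\mathbb R^2)$ to the centred Gaussian field on $U$ with covariance
$$\frac1{2\pi^2}\log\left|\frac{1-\phi(x)\overline{\phi(y)}}{\phi(x)-\phi(y)}\right| .$$

In item 3, a lattice function $u$ acts on test functions by $\langle u,f\rangle=\delta^2\sum_xu(x)f(x)$. Piecewise constant or linear interpolation is convolution with an approximate identity, so it gives the same limit. That limit is the Dirichlet Gaussian free field of $\mathbb D$, pulled back by $\phi$ and multiplied by $1/(\pi\sqrt2)$.

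### Previous work

This is Theorem 1.1 of Laslier [L], with the mode of convergence made precise. The conformal structure is that of Kenyon and Okounkov [KO]. Kenyon [K1] first treated the problem, but [L] reports an error in a crucial estimate there.

The proof in [L] is the only complete one I know. It constructs discrete holomorphic functions to order $\delta^{30}$, repairs the resulting map into a T-graph, and proves an invariance principle on that graph using [L0]. It then applies the correspondence with spanning trees [KS] and the winding theorem of [BLR], which rests on SLE and imaginary geometry. Finally it compares the resulting dimer measure with the uniform one.

For polygons, whose limit shapes have frozen regions, free field fluctuations were proved by Petrov [P] for a special family and recently by Huang [H] in much greater generality. Huang patches together contour-integral approximations of the inverse Kasteleyn matrix. The general criterion of [CLR] assumes a priori bounds on that inverse.

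### What is new

The contribution is the proof. It uses no T-graphs, random walks, SLE, high-order expansions or pointwise asymptotics of the inverse Kasteleyn matrix. Its inputs are Kasteleyn's sign rule and textbook analysis and probability.

We delete a random set of boundary triangles and take two conditionally independent uniform tilings of what remains. This helps in three ways.

* The deleted triangles add a nonnegative term to an antisymmetric matrix, which gives estimates up to the boundary (§4).
* The difference of the two height functions vanishes outside the domain, which identifies its covariance (§6).
* Two tilings compute second moments of conditional expectations, which shows that most individual domains satisfy the theorem (§7).

I do not reprove the quantitative complements in [L, Propositions 1.2–1.4].

Several ingredients are borrowed. The exponential ansatz in §3 is the leading term of Kenyon's [K1]. Our determinant is Ayyer's monopole-dimer determinant [A] with vertex weights only on the boundary; see [GJL, BLQ] for boundary monomers in a single tiling. The complex amplitude in Lemma 2 is modelled on t-holomorphic functions [CLR]. That paper also identifies height correlations without identifying the limit of the inverse matrix. Studying the field through determinants with perturbed weights follows Dubédat [D].

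## 2. The conformal structure

For $j=1,2$ put $a_j=\sin\pi p_j/\sin\pi p_0$, and let
$$\zeta_1=-a_1e^{-i\pi p_2},\qquad \zeta_2=-a_2e^{i\pi p_1},\qquad \xi=\zeta_2/\zeta_1 .$$
Then $1+\zeta_1+\zeta_2=0$ and $\operatorname{Im}\xi>0$.

The Euler–Lagrange equation for $\mathfrak h$ reads $\partial_2\log a_1=\partial_1\log a_2$. Hence $\log a_j=\partial_j\rho$ for a smooth real function $\rho$ on $U$. With $\theta=\pi\mathfrak h+\frac{2\pi}3(x_1-x_2)$ we have
$$\zeta_j=e^{\partial_j(\rho+i\theta)}.$$
Define
$$Z=\zeta_1\partial_1+\zeta_2\partial_2,\qquad \omega=\zeta_1\,dx_2-\zeta_2\,dx_1,$$
so that $df\wedge\omega=Zf\,dx_1\wedge dx_2$. Isothermal coordinates for the metric $|\omega|^2$ make $U$ a Riemann surface whose holomorphic functions are the solutions of $Zf=0$. The words *holomorphic* and *harmonic*, and the Hodge star, will refer to this structure.

**Lemma 1.** There is a conformal map $\phi$ of this surface onto $\mathbb D$. For $0<r\le1$, define
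$$\mathcal G_r(x,y)=\frac1{2\pi^2}\log\left|\frac{r^2-\phi(x)\overline{\phi(y)}}{r(\phi(x)-\phi(y))}\right|$$
when $|\phi(x)|,|\phi(y)|<r$, and $\mathcal G_r=0$ elsewhere. Then $\mathcal G_r\uparrow\mathcal G_1$ as $r\uparrow 1$, and $\mathcal G_1\in L^1(U\times U)$.

*Proof.* Differentiating $1+\zeta_1+\zeta_2=0$ in $x_k$ gives $Z\zeta_k=0$. So $\xi$, $\xi x_1-x_2$ and $x_2/\xi-x_1$ are holomorphic. Taking imaginary parts shows that, for large $C$, each of $x_1+C$ and $x_2+C$ is a ratio of two positive harmonic functions. By Liouville's theorem the surface is not $\mathbb C$, so uniformisation gives $\phi$.

Since $U$ is bounded, Harnack's inequality bounds the Jacobian of $\phi^{-1}$ at $w$ by $C(1-|w|)^{-2}$. For fixed $x$, the set $\{\mathcal G_1(x,\cdot)\ge1\}$ is a hyperbolic disc of fixed radius. By Möbius invariance, its contribution to $\int\mathcal G_1(x,y)\,dy$ is bounded. The rest contributes at most the area of $U$. Monotonicity in $r$ is the domain monotonicity of Green functions. ∎

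Write $\omega=\mu\,d\phi$, where $\mu$ does not vanish. We will meet operators $\mathcal D=Z+c$ with $c$ smooth. Solving a $\bar\partial$-equation in the disc gives a smooth $q$ with $Zq=c$, so $\mathcal D=e^{-q}Ze^q$. Writing $\mathcal D^T$ for the formal transpose, we get
$$\mathcal Du=0\iff e^qu\text{ is holomorphic},\qquad \mathcal D^Tv=0\iff e^{-q}\mu v\text{ is holomorphic}.\tag{2}$$

## 3. A random domain, tiled twice

Until the last paragraph of the proof, fix $r<1$ and put $V=\{|\phi|<r\}$ and $\mathcal G=\mathcal G_r$. The mesh $\delta$ is always small. Constants may depend on $\mathfrak h$, $r$ and fixed test functions.

### The model

Let $\Lambda$ be the set of triangles with centre in $V$. Let $\partial\Lambda\subset\Lambda$ consist of those with a neighbour outside $\Lambda$.

The three vectors from a triangle to its neighbours span the plane and sum to zero. So near the smooth curve $\partial V$, every triangle has a neighbour where $|\phi|$ is smaller, and one where it is larger, by at least a constant times $\delta$. Following such steps shows that:

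* $\Lambda$ and its complement are connected;
* triangles of $\Lambda$ at distance $\ell$ are joined in $\Lambda$ by $O(1+\ell/\delta)$ steps;
* all triangles of $\Lambda$ farther than $C\delta$ from $\partial V$ lie in one component of $\Lambda\setminus\partial\Lambda$.

A *configuration* is a set $D$ with $\Lambda\setminus\partial\Lambda\subset D\subset\Lambda$, together with an ordered pair of tilings of $D$. Primes refer to the second tiling. Give the lozenge $\circ_x\cup\bullet_y$ the weight $e^{(\rho(y)-\rho(x))/\delta}$. Let $\mathbb P$ be the probability measure proportional to the product of the weights of all lozenges in both tilings. Proposition 3 will show that configurations exist.

All tilings of a given $D$ have the same weight. Hence **given $D$, the two tilings are independent and uniform.**

For each triangle of $\Lambda\setminus D$, choose by a fixed rule a side leading out of $\Lambda$, and treat that side as covered. The height rule then defines $h$ and $h'$ on the whole simply connected polygon $\Lambda$. Normalise both to equal $\mathfrak h/\delta$ at one fixed boundary corner. Their boundary values depend only on $D$. The difference
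$$H=h-h'$$
vanishes at the corners of all triangles outside $D$. We extend it by zero to $\delta\mathbb Z^2$, and we set $n_j=n_j'=0$ for lozenges not contained in $D$.

We also need tilted measures. Fix a smooth real 1-form $\alpha=\alpha_1dx_1+\alpha_2dx_2$ with compact support in $V$, and put
$$X=\delta\sum_x\big(\alpha_1(x)n_1(x)+\alpha_2(x)n_2(x)\big),\qquad d\mathbb P_{s,t}\propto e^{sX+tX'}d\mathbb P .$$

### The determinant

Let $T_ju(x)=u(x+\delta e_j)$, $\nabla_j=(T_j-1)/\delta$ and $\alpha_0=0$. Listing white triangles first, define
$$K_s=\frac1\delta\sum_{j=0}^2e^{\nabla_j\rho+s\delta\alpha_j}\,T_j,\qquad A_{s,t}=\begin{pmatrix}0&K_s\\-K_t^T&0\end{pmatrix},\qquad M_{s,t}=A_{s,t}\big|_{\Lambda\times\Lambda}+\frac1\delta\mathbf 1_{\partial\Lambda}.$$
We omit the subscripts when $s=t=0$. Note that $A$ is antisymmetric.

Expanding in the diagonal entries gives
$$\delta^{|\Lambda|}\det M_{s,t}=\sum_D\det(\delta K_s|_D)\det(\delta K_t|_D),$$
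where only sets $D$ with equally many white and black triangles contribute. Each $D$ has connected complement. For such sets, Kasteleyn's sign rule says that all nonzero terms of the white-to-black adjacency determinant have the same sign [K2]. So the right side is the partition function of $\mathbb P_{s,t}$.

This identity holds for arbitrary edge weights, so we may differentiate its logarithm. Orient the edges of the first matching from white to black, and those of the second from black to white. Write $I_{uv}$ for the indicator of an oriented edge. For distinct oriented edges we obtain
$$\mathbb E I_{uv}=M_{uv}M^{-1}_{vu},\qquad \operatorname{Cov}(I_{uv},I_{u'v'})=-M_{uv}M_{u'v'}M^{-1}_{vu'}M^{-1}_{v'u}.\tag{3}$$
The same formulas hold for $\mathbb P_{s,t}$ and $M_{s,t}$.

### The oscillating factor

For estimates, we identify lattice functions with step functions, so $\|u\|^2=\delta^2\sum|u|^2$. The *kernel* of an operator is $\delta^{-2}$ times its matrix. The $L^2$ norm of the kernel is the Hilbert–Schmidt norm of the operator.

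Put $\psi=e^{i\theta/\delta}$. Since $1+\zeta_1+\zeta_2=0$, Taylor's formula gives, for $f\in C_c^\infty(U)$,
$$K_s(\psi f)=\psi\,(\mathcal Df+O(\delta)),\qquad K_s^T(\bar\psi f)=\bar\psi\,(\mathcal D^Tf+O(\delta)).\tag{4}$$
Here $\mathcal D=Z+c$ for a smooth function $c$ depending on $s$. Its value will not matter. Moreover,
$$\psi^{\pm2}\to0\quad\text{weak-}*\text{ on compact subsets of }U.\tag{5}$$
Indeed, $T_1\psi^2=(e^{-2\pi ip_2}+O(\delta))\psi^2$, so every weak limit $m$ of $\psi^2$ satisfies $m=e^{-2\pi ip_2}m$.

## 4. The a priori estimate

**Lemma 2.** Fix a compact subset of $U$. Every real function $u$ on triangles that is supported in this set can be written, on each colour, as $u=\operatorname{Re}(\psi\tilde u)$, where
$$\|\tilde u\|\le C\|u\|,\qquad \|u\|+\|\nabla\tilde u\|\le C\|Au\|.$$

*Proof.* Replacing $\delta$ by $-\delta$ turns $K$ into $-K^T$ and $\psi$ into $\bar\psi$. So it suffices to treat $K$.

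The ratio $T_1\psi/\psi$ stays away from $\mathbb R$. We can therefore define $\tilde u(x)\in\mathbb C$ by
$$u(x+\delta e_j)=\operatorname{Re}\big(\psi(x+\delta e_j)\tilde u(x)\big),\qquad j=0,1,$$
and $|\tilde u|\le C(|u|+|T_1u|)$. Let $E(x)$ be the sum of $|u|+|Ku|$ over lattice points within $3\delta$ of $x$. Then
$$\operatorname{Re}(T_1\psi\cdot\nabla_1\tilde u)=0,\qquad e^{\nabla_2\rho}\operatorname{Re}(T_2\psi\cdot\nabla_2\tilde u)=Ku-\operatorname{Re}(\tilde u\,K\psi),\tag{6}$$
and $K\psi=O(1)$ by (4).

Consider the square with opposite corners $x$ and $y=x+\delta e_1+\delta e_2$. Put
$$d_j=\psi(y)\nabla_j\tilde u(x),\qquad d_j'=\psi(y)\nabla_j\tilde u(y-\delta e_j)\qquad(j=1,2),$$
so that $d_1-d_2=d_1'-d_2'$. By (6) and the bound $\delta|d_j|\le CE$, the following hold up to errors $O(E)$:
$$d_1',d_2'\in i\mathbb R,\qquad d_1\in i\zeta_2\mathbb R,\qquad d_2\in i\zeta_1\mathbb R .$$
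Since $\operatorname{Im}\zeta_1=-\operatorname{Im}\zeta_2\neq0$, this forces $(d_1,d_2)=i\ell(\zeta_2,-\zeta_1)+O(E)$ for some real $\ell$. As $\operatorname{Im}\xi>0$, there is $c_0>0$ such that
$$\operatorname{Im}(\bar d_1d_2)\ge c_0(|d_1|^2+|d_2|^2)-CE^2,\qquad |\operatorname{Im}(\bar d_1'd_2')|\le CE(|d_1'|+|d_2'|).$$

The sum $\operatorname{Im}(\bar d_1d_2)+\operatorname{Im}(\bar d_1'd_2')$ is $2\delta^{-2}$ times the signed area of the quadrilateral formed by the four values of $\tilde u$ on the square. These areas add up to zero, because the shoelace formula telescopes and $\tilde u$ has finite support. Summing over $x$ and using Cauchy–Schwarz gives
$$\|\nabla\tilde u\|\le C(\|Ku\|+\|u\|).\tag{7}$$

It remains to prove $\|u\|\le C\|Ku\|$. If this fails, there are functions with $\|u\|=1$ and $\|Ku\|\to0$ along a sequence $\delta\to0$. By (7) and the Kolmogorov–Riesz compactness theorem, a subsequence of $\tilde u$ converges in $L^2$ to some $f\neq0$ with compact support in $U$. By (5), $\bar\psi u\to f/2$ weakly. Then (4) gives $\mathcal Df=0$. So $e^qf$ is holomorphic with compact support, a contradiction. ∎

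Let $\|u\|_\partial^2=\delta\sum|u|^2$, summed over the endpoints of the edges joining $\Lambda$ to its complement. For finitely supported $u$ we have the trace inequality
$$\|u\|_\partial^2\le C\|u\|\,\|\nabla u\|.\tag{8}$$
To see this, cut $\partial V$ into finitely many Lipschitz graphs over coordinate axes. Near each graph, every transverse lattice line contains $O(1)$ of the points in the sum. Telescope $|u|^2$ along these lines and apply Cauchy–Schwarz.

Fix $V'=\{|\phi|<r'\}$ with $r<r'<1$. For small $\varepsilon>0$, let $\Pi$ be the orthogonal projection onto the span of the functions $\psi^{\pm1}\mathbf 1_Q$ on either colour, where $Q$ runs over the squares of the grid $\varepsilon\mathbb Z^2$ that meet $V'$. It is a real operator of rank $O(\varepsilon^{-2})$. Put $\Pi^\perp=1-\Pi$, and write $\lambda_k$ for the $k$-th largest singular value of an operator.

**Proposition 3.** $M$ is invertible. Its inverse $R$, extended by zero outside $\Lambda$, satisfies
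$$\|R\|\le C,\qquad \|R\Pi^\perp\|+\|\Pi^\perp R\|\le C\sqrt\varepsilon,\qquad \lambda_k(R)\le Ck^{-1/2}.$$

*Proof.* All functions below, other than amplitudes, are real. We treat two cases together: either $\Pi f=0$, or $f$ is arbitrary and we read $\varepsilon=1$ in the estimates.

We first solve $Au=f$ on $\Lambda$, ignoring boundary conditions. By Lemma 2, $-A^2=A^TA$ is positive definite on functions supported in $V'$. So there is $v$ supported in $V'$ with $A^2v=f$ in $V'$. Lemma 2 and the Poincaré inequality for $\tilde v$ on each square $Q$ give
$$\|Av\|^2=|\langle f,v\rangle|\le C\varepsilon\|f\|\,\|Av\| .$$
Put $u=\chi Av$, where $\chi\in C_c^\infty(V')$ equals $1$ near $\overline V$. Then $Au=f$ on $\Lambda$. The commutator $[A,\chi]$ is bounded, so $\|Au\|\le C\|f\|$. Lemma 2 and (8), applied to $\tilde u$, now give
$$\|u\|\le C\varepsilon\|f\|,\qquad \|u\|_\partial\le C\sqrt\varepsilon\,\|f\|.$$

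Let $\varphi$ be supported in $\Lambda$. The operators $A$ and $M$ differ only at the boundary, so
$$\langle\varphi,f\rangle=\langle\varphi,Au\rangle=\langle M^T\varphi,u\rangle+O(\|\varphi\|_\partial\|u\|_\partial).$$
Antisymmetry of $A$ gives $\|\varphi\|_\partial^2=\langle\varphi,M^T\varphi\rangle$. Hence
$$|\langle\varphi,f\rangle|\le C\|f\|\Big(\varepsilon\|M^T\varphi\|+\sqrt{\varepsilon\langle\varphi,M^T\varphi\rangle}\Big).$$
Taking $f=\varphi$ and $\varepsilon=1$ yields $\|\varphi\|\le C\|M^T\varphi\|$. So $M$ is invertible and $\|R\|\le C$.

Next take $\varphi=R^Tg$. For $\Pi f=0$ we get
$$|\langle g,Rf\rangle|\le C\|f\|\Big(\varepsilon\|g\|+\sqrt{\varepsilon\langle g,Rg\rangle}\Big).$$
Thus $\|R\Pi^\perp\|\le C\sqrt\varepsilon$. Replacing $A$ by $-A$ transposes $R$ and gives the bound on $\Pi^\perp R$.

Finally, take $\Pi g=0$ as well. Then $m=\|\Pi^\perp R\Pi^\perp\|$ satisfies $m\le C\varepsilon+C\sqrt{\varepsilon m}$, so $m\le C\varepsilon$. Thus $R$ is within $C\varepsilon$ of an operator of rank $O(\varepsilon^{-2})$, which bounds $\lambda_k(R)$. ∎

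We have $\|M_{s,t}-M\|\le C(|s|+|t|)$ for small $s,t$. By a Neumann series there is $t_0>0$, independent of $\delta$, such that for $|s|,|t|\le t_0$,
$$R_{s,t}:=M_{s,t}^{-1}=RB_1=B_2R,\qquad \|B_1\|,\|B_2\|\le2.\tag{9}$$
From now on $|s|,|t|\le t_0$, and all bounds are uniform in $s,t$. Since $|\Lambda|=O(\delta^{-2})$,
$$\|R_{s,t}\|_{\rm HS}^2\le C\log(1/\delta).\tag{10}$$

The next lemma lets us pass to the limit in products of kernels. The indices $\sigma,\tau$ range over $\pm1$.

**Lemma 4.** Let $W=RBR$ with $\|B\|\le C$. The kernel $W(x,y)$ of each colour block is bounded in $L^2$. Suppose that along a sequence $\delta\to0$ we have $\psi^{-\sigma}(x)W(x,y)\psi^\tau(y)\to W_{\sigma\tau}$ weakly, for all $\sigma,\tau$. Then
$$\Delta:=W(x,y)-\sum_{\sigma,\tau}\psi^\sigma(x)W_{\sigma\tau}(x,y)\psi^{-\tau}(y)\longrightarrow0\quad\text{in }L^2 .$$

*Proof.* Proposition 3 gives $\lambda_k(W)\le C/k$, which proves the first claim. It also gives $\|W-\Pi W\Pi\|\le C\sqrt\varepsilon$. Therefore
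$$\|W-\Pi W\Pi\|_{\rm HS}^2\le C\sum_k\min(\varepsilon,k^{-2})\le C\sqrt\varepsilon.$$

By (5), $\Delta$ is asymptotically orthogonal to $\psi^\sigma(x)F(x,y)\psi^{-\tau}(y)$ for each fixed $F\in L^2$. In particular it is asymptotically orthogonal to the sum in its definition. For fixed $\varepsilon$ it is also asymptotically orthogonal to $\Pi W\Pi$, because the Gram matrix of the finitely many functions $\psi^{\pm1}\mathbf 1_Q$ tends to $\varepsilon^2I$. Hence $\limsup\|\Delta\|^2\le C\varepsilon^{1/4}$, and $\varepsilon$ is arbitrary. ∎

## 5. The limit shape

**Proposition 5.** Under $\mathbb P$, $\sup_\Lambda|\delta h-\mathfrak h|\to0$ in probability.

*Proof.* The functions $\delta h$ are uniformly Lipschitz and agree with $\mathfrak h$ at one point. By (1) and Arzelà–Ascoli, it suffices to show that $\langle n_j,f\rangle\to\int fp_j$ in probability, for $f\in C_c(V)$ and $j=1,2$. By (3) and (10), the variance of $\langle n_j,f\rangle$ is $O(\delta^2\log(1/\delta))$. It remains to find the mean.

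Let $N=\delta^{-1}R^{\bullet\circ}$, where the superscripts select black rows and white columns. By (3) and Proposition 3,
$$\mathbb E\langle n_j,f\rangle=\delta^2\operatorname{Tr}(fe^{\nabla_j\rho}T_jN),\qquad \delta^2\sum_k\lambda_k(N)^{4/3}\le C.$$

Let $b(x,z)$ be a Laurent polynomial in $z=(z_1,z_2)$ with coefficients in $C_c(V)$. Define $\operatorname{Op}(b)$ by replacing $z_k$ with $T_k$, keeping the coefficients on the left. Up to errors of norm $o(1)$, products and adjoints of these operators correspond to products and conjugates of their symbols on the unit torus $\mathbb T^2$. Also $\delta^2\operatorname{Tr}\operatorname{Op}(b)\to\int_{V\times\mathbb T^2}b$, with normalised measure on the torus.

Put $\kappa=1+a_1z_1+a_2z_2$. The identity $MR=I$ gives $\operatorname{Op}(b)\,\delta K\,N=\operatorname{Op}(b)$. Apply Hölder's inequality for singular values, with exponents $4$ and $4/3$, to the trace of $(fe^{\nabla_j\rho}T_j-\operatorname{Op}(b)\delta K)N$. It gives
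$$\limsup_{\delta\to0}\Big|\mathbb E\langle n_j,f\rangle-\int b\Big|\le C\|fa_jz_j-b\kappa\|_{L^4(V\times\mathbb T^2)} .$$
By uniform approximation, this holds for every $b\in C_c(V\times\mathbb T^2)$.

Take $b=fa_jz_j\bar\kappa/(|\kappa|^2+\varepsilon)$ and let $\varepsilon\to0$. For each $x$, $\kappa$ has exactly two zeros on the torus, both nondegenerate, so $1/\kappa$ is integrable. We obtain
$$\mathbb E\langle n_j,f\rangle\to\int_Vf\int_{\mathbb T^2}\frac{a_jz_j}\kappa .$$
For $j=1$, integration in $z_1$ leaves the proportion of $z_2$ with $|1+a_2z_2|<a_1$. This equals $p_1$, because $\pi p_1$ is the angle opposite $a_1$ in the triangle with sides $1,a_1,a_2$. The case $j=2$ is symmetric. ∎

## 6. Covariances

Put $\nu=\delta^{-1}(n_1\,dx_2-n_2\,dx_1)$. Then $X$ is a Riemann sum for $\int\alpha\wedge\nu$. By (1), $\nu-\nu'$ is the backward discrete differential of $H$ on the whole plane.

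A *harmonic kernel* is a smooth form $\eta(x,y)$ on $V\times V$, of degree one in each variable, that is a harmonic 1-form in $x$ for every $y$. We extend it by zero. In the next statement $x-y$ is read as a complex number, and $d_xd_y\mathcal G$ is the pointwise derivative.

**Proposition 6.** Fix $s,t$ and $\chi\in C_c^\infty(V)$. The left sides below are uniformly bounded in $L^1(\mathbb R^4)$. Every sequence $\delta\to0$ has a subsequence along which, weakly in $L^1$,
$$\begin{aligned}
(x-y)^2\operatorname{Cov}_{s,t}(\nu(x),\nu(y))&\to(x-y)^2\,(d_xd_y\mathcal G+\eta),\\
(x-y)^2\operatorname{Cov}_{s,t}(\nu(x),\nu'(y))&\to(x-y)^2\,\eta',\\
\chi(x)^2\operatorname{Cov}_{s,t}(\nu(x),\nu'(y))&\to\chi(x)^2\,\eta',
\end{aligned}$$
for some harmonic kernels $\eta,\eta'$. By symmetry, the same holds with the two tilings exchanged.

*Proof.* **Passing to the limit.** By (3), up to factors $1+O(\delta)$,
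$$\begin{aligned}
\delta^{-2}\operatorname{Cov}_{s,t}(n_j(x),n_k(y))&=-a_j(x)a_k(y)\,R_{s,t}^{\bullet\circ}(x+\delta e_j,y)\,R_{s,t}^{\bullet\circ}(y+\delta e_k,x)\qquad(x\ne y),\\
\delta^{-2}\operatorname{Cov}_{s,t}(n_j(x),n'_k(y))&=a_j(x)a_k(y)\,R_{s,t}^{\bullet\bullet}(x+\delta e_j,y+\delta e_k)\,R_{s,t}^{\circ\circ}(y,x).
\end{aligned}$$
Pass to a subsequence along which the bounded operators $\psi^{-\sigma}R_{s,t}\psi^\tau$ converge weakly. Call the distribution kernels of their limits $S_{\sigma\tau}$. Since $R_{s,t}$ is real, $S_{-\sigma,-\tau}=\overline{S_{\sigma\tau}}$.

Let $\mathbf x$ be multiplication by $x_1+ix_2$. Let $\chi_\bullet$ and $\chi_\circ$ be multiplication by $\chi$ on the indicated colour and by zero on the other. Then
$$\mathbf xR_{s,t}-R_{s,t}\mathbf x=R_{s,t}[M_{s,t},\mathbf x]R_{s,t},\qquad \chi_\bullet R_{s,t}-R_{s,t}\chi_\circ=R_{s,t}(M_{s,t}\chi_\bullet-\chi_\circ M_{s,t})R_{s,t}.$$
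Both middle factors are bounded; the only nonzero block of the second is $[K_s,\chi]$. By (9), Lemma 4 therefore applies to
$$(x-y)R_{s,t}(x,y),\qquad \chi(x)R_{s,t}^{\bullet\bullet}(x,y),\qquad R_{s,t}^{\circ\circ}(y,x)\chi(x).$$
By (10), shifting the argument of the factor $x-y$ or $\chi(x)$ by $O(\delta)$ costs $o(1)$ in $L^2$. The $L^1$ bounds follow by Cauchy–Schwarz.

Now multiply the expansions given by Lemma 4. We have $a_jT_j\psi=(\zeta_j+O(\delta))\psi$, and translations are continuous in $L^2$. By (5), only terms whose phases cancel survive. Writing $\omega^+=\omega$ and $\omega^-=\bar\omega$, the weak limits are the stated weights times, respectively,
$$-\sum_{\sigma,\tau}S^{\bullet\circ}_{\sigma\tau}(x,y)S^{\bullet\circ}_{\tau\sigma}(y,x)\,\omega^\sigma(x)\omega^\tau(y)\qquad\text{for }(\nu,\nu),\tag{11}$$
$$\sum_{\sigma,\tau}S^{\bullet\bullet}_{\sigma\tau}(x,y)S^{\circ\circ}_{\tau\sigma}(y,x)\,\omega^\sigma(x)\omega^{-\tau}(y)\qquad\text{for }(\nu,\nu').\tag{12}$$

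**The form of the limits.** Test $M_{s,t}R_{s,t}=R_{s,t}M_{s,t}=I$ inside $V$, using (4) and (5). As operator identities,
$$\mathcal DS^{\bullet\circ}_{+\tau}=\mathbf 1_{\tau=+}I,\qquad S^{\bullet\circ}_{\tau+}\mathcal D=\mathbf 1_{\tau=+}I,\qquad \mathcal DS^{\bullet\bullet}_{+\tau}=0,\qquad S^{\circ\circ}_{\tau+}\mathcal D=0 .$$
The last two kernels satisfy analogous homogeneous equations in their other variable, coming from $K_t^T$. By (2) and Weyl's lemma, all these kernels except $S^{\bullet\circ}_{++}$ are smooth on $V\times V$.

Also by (2), $uv\,\omega$ is a holomorphic 1-form whenever $\mathcal Du=0=\mathcal D^Tv$. So all terms of (12), and the terms of (11) with $\sigma\neq\tau$, are harmonic kernels.

For the term $\sigma=\tau=+$, put $z=\phi(x)$, $w=\phi(y)$ and
$$\Xi(z,w)=2\pi i\,e^{q(x)-q(y)}\mu(y)\,S^{\bullet\circ}_{++}(x,y).$$
Since $Zf\,d^2x=2i\mu\,\partial_{\bar z}f\,d^2z$, the two equations for $S^{\bullet\circ}_{++}$ say that $\partial_{\bar z}\Xi$ and $-\partial_{\bar w}\Xi$ both equal $\pi$ times the Dirac kernel. Hence $\Xi=(z-w)^{-1}+k(z,w)$ with $k$ holomorphic. The term is therefore
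$$\frac{\Xi(z,w)\Xi(w,z)}{4\pi^2}\,dz\,dw=\Big(-\frac1{4\pi^2(z-w)^2}+\text{holomorphic}\Big)dz\,dw,$$
because $k(w,z)-k(z,w)$ is divisible by $z-w$. Adding the conjugate term gives $d_xd_y\big(-\frac1{2\pi^2}\log|z-w|\big)$ plus a harmonic kernel. This is $d_xd_y\mathcal G$ plus a harmonic kernel. ∎

We never compute $\eta$ or $\eta'$. In the covariance of $H$ the harmonic kernels must cancel, because $H$ vanishes outside the domain. Write $\mathcal G(f,f)=\iint\mathcal G(x,y)f(x)f(y)\,dx\,dy$ and $\hat H(k)=\langle H,e^{-ik\cdot x}\rangle$.

**Proposition 7.** We have $\operatorname{Var}_{s,t}\hat H(k)\le C$ for all $k\in\mathbb R^2$. For every real $f\in C_c^\infty(\mathbb R^2)$,
$$\operatorname{Var}_{s,t}\langle H,f\rangle\to2\,\mathcal G(f,f).$$

*Proof.* Let $c_j(x,y)$ be the covariance of the backward difference quotient of $H$ in direction $j$. It is symmetric, and its sum is zero because $H$ has finite support. By Proposition 6,
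$$\Big|\frac{1-e^{-i\delta k_j}}\delta\Big|^2\operatorname{Var}_{s,t}\hat H(k)=\delta^4\sum_{x,y}c_j(x,y)\big(\cos(k\cdot(x-y))-1\big)\le C|k|^2 .$$
Summing over $j$ proves the first claim for $|k_1|,|k_2|\le\pi/\delta$. Periodicity gives it for all $k$.

So along subsequences, the covariance of $H$ converges to a distribution on $\mathbb R^4$ supported in $\overline V\times\overline V$. Write this limit as $2\mathcal G+\mathcal E$. We must show that $\langle\mathcal E,f\otimes f\rangle=0$.

Let $P$ be any homogeneous quadratic polynomial in the two real coordinates of $x-y$. The function $\mathcal G$ vanishes when either variable is on $\partial V$. Its first and second derivatives in $V\times V$ are $O(|x-y|^{-1})$ and $O(|x-y|^{-2})$. Hence $P\,d_y\mathcal G$ is Lipschitz in $x\in\mathbb R^2$, and $P\,d_xd_y\mathcal G$ is the same bounded function whether computed pointwise or in distributions. Since $P/(x-y)^2$ is bounded, Proposition 6 gives, along a further subsequence, a harmonic kernel $\eta$ with
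$$P\,d_xd_y\mathcal E=P\eta\quad\text{on }\mathbb R^4\text{ for all such }P,\qquad |x-y|^2\eta\in L^1 .\tag{13}$$

We claim that $\eta=0$. Pair $\eta$ in $y$ with a smooth 1-form $\beta$ compactly supported in $V$. The result $\eta_\beta$ is an integrable harmonic 1-form on $V$. Its extension by zero is closed in $V$. By (13) it is also closed off the support of $\beta$, so it is closed on $\mathbb R^2$.

In the coordinate $z=\phi(x)$, write $\eta_\beta=F_1dz+\overline{F_2}\,d\bar z$, with $F_1,F_2$ holomorphic and integrable on $\{|z|<r\}$. Closedness on $\mathbb R^2$ gives
$$\int_V\eta_\beta\wedge d(\bar z^n)=\int_V\eta_\beta\wedge d(z^n)=0\qquad(n\ge1).$$
So all Taylor coefficients of $F_1$ and $F_2$ vanish. This proves the claim.

Finally choose a smooth $g$ with $\partial_1g=f$. The function $(g(x)-g(y))^2$ is a combination of polynomials $P$ with smooth coefficients. By (13),
$$0=\big\langle\partial_{x_1}\partial_{y_1}\mathcal E,\ (g(x)-g(y))^2\big\rangle=-2\langle\mathcal E,f\otimes f\rangle .\qquad∎$$

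## 7. Most domains have Gaussian fluctuations

Let $\bar h=h-\mathbb E[h\mid D]$, extended by zero. Given $D$, this is the centred height function of a uniform tiling of $D$. By conditional independence,
$$\mathbb E|\langle\bar h,f\rangle|^2=\tfrac12\operatorname{Var}\langle H,f\rangle.\tag{14}$$

**Proposition 8.** For every real $f\in C_c^\infty(\mathbb R^2)$,
$$\mathbb E\big[e^{i\langle\bar h,f\rangle}\mid D\big]\to e^{-\mathcal G(f,f)/2}\quad\text{in probability}.$$

*Proof.* In the coordinate $\phi$, $\mathcal G(f,f)^{1/2}$ is a constant times the $H^{-1}(r\mathbb D)$ norm of the 2-form $f\,dx_1\wedge dx_2$. Laplacians of compactly supported smooth functions are dense in $H^{-1}(r\mathbb D)$. By (14) and Proposition 7, we may therefore assume that
$$f\,dx_1\wedge dx_2=d{*}dg,\qquad g\in C_c^\infty(V).$$
Take $\alpha=*dg$ in the definition of $X$, and put $v=\mathcal G(f,f)$.

Summation by parts gives $X-X'=\langle H,\nabla_1\alpha_2-\nabla_2\alpha_1\rangle$, and this test function tends to $f$ in $C_c^\infty$. By both parts of Proposition 7,
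$$\operatorname{Var}_{s,t}(X-X')\to2v .$$
Every harmonic 1-form $\eta$ on $V$ satisfies $\int *dg\wedge\eta=0$. So the third limit in Proposition 6, with $\chi=1$ on the support of $g$, gives
$$\operatorname{Cov}_{s,t}(X,X')\to0 .$$
Consequently $\operatorname{Var}_{s,t}(X+X')\to2v$. These quantities are uniformly bounded for $|s|,|t|\le t_0$.

Let $F(s,t)=\log\mathbb E\,e^{s(X-\mathbb EX)+t(X'-\mathbb EX')}$. This function is symmetric and vanishes at the origin together with its gradient. Its Hessian is the covariance matrix of $(X,X')$ under $\mathbb P_{s,t}$. Integrating twice and using dominated convergence, we get
$$F(t,t)\to vt^2,\qquad F(t,t)-2F(t,0)=\int_0^t\!\!\int_0^t\partial_1\partial_2F\to0 .$$

Now put $L(t)=\mathbb E[e^{t(X-\mathbb EX)}\mid D]$. The two tilings are conditionally independent and identically distributed, so
$$\mathbb EL(t)=e^{F(t,0)}\to e^{vt^2/2},\qquad \mathbb E\big[L(t)^2\big]=e^{F(t,t)}\to e^{vt^2}.$$
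Hence $L(t)\to e^{vt^2/2}$ in $L^2$ for $|t|\le t_0$.

Apply the continuity theorem for moment generating functions along subsequences on which this convergence is almost sure for all rational $t$. It shows that, in probability, the conditional law of $X-\mathbb EX$ tends to $\mathcal N(0,v)$ and its conditional mean tends to $0$. Finally,
$$X-\mathbb E[X\mid D]=\langle\bar h,\nabla_1\alpha_2-\nabla_2\alpha_1\rangle,$$
which differs from $\langle\bar h,f\rangle$ by $o(1)$ in $L^2$. ∎

**Proof of the Theorem.** For $r\le1$, let $\Gamma_r$ be the centred Gaussian field with covariance $\mathcal G_r$. By Lemma 1, $\mathbb E|\hat\Gamma_r(k)|^2\le\|\mathcal G_1\|_{L^1}$. By (14) and Proposition 7, the Fourier transform of $\bar h$ also has uniformly bounded second moment. So for every $\gamma'>1$,
$$\sup_{r\le1}\mathbb E\|\Gamma_r\|^2_{H^{-\gamma'}}<\infty,\qquad \sup_\delta\mathbb E\|\bar h\|_{H^{-\gamma'}}^2<\infty,$$
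the second bound being for fixed $r$.

Let $1<\gamma'<\gamma$. Consider the laws of random distributions supported in $\overline U$ whose squared $H^{-\gamma'}$ norm has mean at most $m$. By the theorems of Rellich and Prokhorov, they form a compact set of laws on $H^{-\gamma}$. On this compact set, the characteristic functionals determine the topology.

By Markov's inequality, the conditional law of $\bar h$ lies in this set with probability at least $1-C/m$. Proposition 8 therefore shows that the conditional law of $\bar h$ given $D$ converges in probability to the law of $\Gamma_r$ on $H^{-\gamma}$. The same compactness and Lemma 1 show that $\Gamma_r\to\Gamma_1$ in law as $r\uparrow1$.

Let $D^*$ be the component of $D$ containing the triangles of $\Lambda$ farther than $C\delta$ from $\partial V$. It is tileable and has connected complement, so it is a simply connected domain. Given $D$, its tiling is uniform and its boundary heights are fixed. The other components contain $O(1/\delta)$ lattice points, each within $O(\delta)$ of $\partial V$. At these points $H$, and hence $\bar h$, is bounded. Discarding them changes $\bar h$ by $O(\delta)$ in $H^{-\gamma}$.

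Now combine this with Proposition 5. For each fixed $r<1$, we can select for every small $\delta$ one realisation of $D$, and so a deterministic domain $D^*_{r,\delta}$, such that its uniform tiling satisfies:

* $\sup|\delta h-\mathfrak h|\to0$ in probability;
* $h-\mathbb Eh\to\Gamma_r$ in law in $H^{-1-1/n}$, for every $n\ge1$.

For small $\delta$ these domains lie in $U$ and contain any given compact subset of $\{|\phi|<r\}$.

All these modes of convergence are metrisable. So we may let $r=r(\delta)\uparrow1$ slowly enough and take $U(\delta)=D^*_{r(\delta),\delta}$. These domains satisfy items 1, 2 and 3. ∎
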